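\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rt}{\widetilde{r}}

\title[Handlebodies and homology cylinders]
{Self-embeddings of handlebodies and abelian quotients
of groups of homology cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sakasai proved that, for $k \ge 3$ and $n \ge 2$, the determinant of the
Magnus representation maps the homology cobordism group of homology
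cylinders over $\#_n (S^1 \times S^{k-1})$, punctured or not, onto a free
abelian group of infinite rank. We give a short proof which uses neither
the acyclic closure of a free group nor surgery. The required homology
cylinders are obtained by embedding a handlebody into itself and removing
the image, and their Magnus matrices are ordinary Fox Jacobians. The same
construction identifies the abelian quotient exactly.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $Y$ be a compact connected oriented manifold. Roughly speaking, a
{\it homology cylinder\/} over $Y$ is a cobordism from $Y$ to itself which
homology cannot tell from $Y \times [0,1]$. For surfaces these objects go
back to Goussarov \cite{gou} and Habiro \cite{habiro}, and the group
$\HH(Y)$ of their homology cobordism classes is due to Garoufalidis and
Levine \cite{gl}.

A basic problem is to find abelian quotients of $\HH(Y)$. For a surface of
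positive genus with one boundary component, Cha, Friedl and Kim \cite{cfk}
obtained the quotient $(\Z/2\Z)^\infty$ from Reidemeister torsion, and
Massuyeau and Sakasai \cite{ms} later found a non-trivial homomorphism to
$\mathbb{Q}$. Another source of invariants is the Magnus representation,
which Sakasai \cite{sa08} developed after the work of Le Dimet \cite{ld}
and Kirk, Livingston and Wang \cite{klw} on string links. In \cite{sa15}
he reduced its determinant, in the manner of \cite{cfk}, to a homomorphism
$\rt$. This homomorphism vanishes for the above surfaces. The main theorem
of \cite{sa15} says that its image has infinite rank for
$\#_n (S^1 \times S^{k-1})$ with $k \ge 3$ and $n \ge 2$, whether or not a
ball is removed.

Sakasai's proof, the only earlier one known to us, passes through Levine's
acyclic closure $F_n^{\mathrm{acy}}$ of a free group $F_n$ \cite{le1,le2}.
He realizes every automorphism of $F_n^{\mathrm{acy}}$ by a homology
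cylinder, using repeated surgeries over $K(F_n^{\mathrm{acy}},1)$. He then
rewrites the Magnus representation by extending the Fox derivatives to
$F_n^{\mathrm{acy}}$, and evaluates it on automorphisms induced by
endomorphisms of $F_n$. The closed case is treated by the universal
property of $F_n^{\mathrm{acy}}$.

The purpose of this paper is to prove the same theorem
(Theorem \ref{thm:main}) without these tools. Our manifold bounds a
handlebody $V$, and any endomorphism $f$ of $\pi_1(V)=F_n$ is induced by an
embedding of $V$ into its own interior. If $f$ acts trivially on homology,
the exterior of the embedding is a homology cylinder, and its inclusion
into $V$ shows that its Magnus matrix is the Jacobian of $f$
(Section \ref{sec:handlebody}). The closed case comes from the determinant
of one explicit linear map (Section \ref{sec:magnus}). We prove all the
properties of the Magnus representation that we use, and assume no result
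of \cite{sa15}. Sakasai's realization theorem for
$\Aut(F_n^{\mathrm{acy}})$, which is of independent interest, is bypassed
and not reproved. In Section \ref{sec:image}, which is not needed for the
main theorem, we go beyond \cite{sa15} and determine the image of $\rt$.

Two ideas below have clear precedents. In dimension three, exteriors of
embeddings of handlebodies are the special Lagrangian cobordisms of
Cheptea, Habiro and Massuyeau \cite{chm}; see also
\cite[Section 1.2]{hm}. The idea of testing $\rt$ on endomorphisms which
move one generator and have irreducible Jacobian determinant is Sakasai's
\cite[Section 8]{sa15}. We only replace his cyclotomic polynomials by
linear ones.

We work with smooth manifolds and round corners without comment. Homology
is integral unless coefficients are shown, and a map and its induced
homomorphisms share one symbol.

\section{Homology cylinders over the boundary of a handlebody}
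\label{sec:HC}

Fix $k \ge 3$ and $n \ge 2$. Let $V$ be the oriented $(k+1)$-dimensional
handlebody with one $0$-handle $B$ and $n$ $1$-handles, and put
\[X:=\partial V=\mathop{\#}_n\,(S^1 \times S^{k-1}), \qquad
X^\circ:=X-\Int D^k,\]
where $D^k$ is a ball in $X \cap B$. Take a base point
$p \in \partial D^k$. As $k \ge 3$, the inclusions
$X^\circ \subset X \subset V$ identify the three fundamental groups with a
free group $F_n$. We fix any basis $\gamma_1,\ldots,\gamma_n$ of $F_n$,
and write $H:=H_1(F_n)$ multiplicatively. From now on, $Y$ stands for
either $X$ or $X^\circ$.

\begin{definition}
A {\it homology cylinder\/} $M=(M,i_+,i_-)$ over $Y$ is a compact oriented
$(k+1)$-manifold with embeddings $i_\pm:Y \to \partial M$ which together
identify $\partial M$ with the oriented double $Y \cup_{\partial Y} (-Y)$,
and which satisfy $H_\ast(M,i_\pm(Y))=0$.
\end{definition}

The product of $(M,i_+,i_-)$ and $(M',i'_+,i'_-)$ is
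$(M \cup M',i_+,i'_-)$, where $i_-(y)$ is glued to $i'_+(y)$. They are
{\it homology cobordant\/} if the closed manifold $M \cup (-M')$, glued by
$i_\pm(y)=i'_\pm(y)$, bounds a compact oriented manifold $W$ with
$H_\ast(W,M)=H_\ast(W,M')=0$. The homology cobordism classes form the
group $\HH(Y)$.

Attaching $D^k \times [0,1]$ along a neighborhood
$S^{k-1} \times [0,1]$ of $i_\pm(\partial X^\circ)$ in $\partial M$
defines the {\it capping\/} homomorphism
\[c:\HH(X^\circ) \longrightarrow \HH(X).\]
It is onto. Indeed, given $M$ over $X$, join the centers of the two balls
$i_\pm(D^k)$ by an embedded arc. Since $i_+$ preserves the orientation and
$i_-$ reverses it, the arc thickens to a tube $U=D^k \times [0,1]$ whose
ends are parametrized by $i_\pm$. The closure $M^\circ$ of $M-U$ satisfies
\[H_\ast(M^\circ,i_\pm(X^\circ)) \cong H_\ast(M,i_\pm(X) \cup U)
\cong H_\ast(M,i_\pm(X))=0\]
by excision and homotopy invariance, and $c(M^\circ)=M$.

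\section{The Magnus representation and its determinant}\label{sec:magnus}

Here we define $\rt$ for $X^\circ$ and $X$ simultaneously, and then state
the main theorem. Let $\K$ be the field of fractions of $\Z[H]$ and let
$\varepsilon:\Z[H] \to \Z$ be the augmentation.

Consider a connected CW complex $Z$ with a base point $z$ and a
homomorphism $\pi_1(Z) \to H$, which makes $\K$ a local system. A based
loop $g$, lifted to the associated covering from a fixed lift of $z$,
gives a class $dg \in H_1(Z,z;\K)$. We have
\begin{equation}\label{eq:d}
d(gh)=dg+g\,dh, \qquad \partial(dg)=g-1,
\end{equation}
where $\partial:H_1(Z,z;\K) \to H_0(z;\K)=\K$ is the connecting map, and a
loop used as a scalar means its image in $H$. Attaching cells of dimension
at least $3$ does not affect these data, so they depend only, and
naturally, on the group $\pi_1(Z)$ with its homomorphism to $H$. In
particular, if $\pi_1(Z)=F_n$, we may compute on a bouquet of circles, and
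$d\gamma_1,\ldots,d\gamma_n$ is a basis of $H_1(Z,z;\K)$.

The next lemma is standard. We repeat the argument of
\cite[Section 2]{klw}, credited there to Orr.

\begin{lemma}\label{lem:acyclic}
If $(Z,Z')$ is a finite CW pair with $H_\ast(Z,Z')=0$, then
$H_\ast(Z,Z';\K)=0$.
\end{lemma}
\begin{proof}
Let $(C,\delta)$ be the relative cellular complex of the covering, a
finite free complex over $\Z[H]$. Lift a chain contraction of
$\Z \otimes_{\Z[H]} C=C_\ast(Z,Z')$ to a $\Z[H]$-linear map $s$ on $C$. In
each degree, the determinant of $\delta s+s\delta$ has augmentation $1$.
So this null-homotopic chain map is invertible over $\K$.
\end{proof}

Let $M$ be a homology cylinder over $Y$. We use the base point $i_+(p)$
and the homomorphism $\pi_1(M) \to H$ given by $i_+^{-1}:H_1(M) \to H$.
After choosing a path $\alpha$ from $i_+(p)$ to $i_-(p)$, we regard both
$i_+$ and $i_-$ as homomorphisms $F_n \to \pi_1(M)$, and put
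\[x_j:=i_+(\gamma_j), \qquad y_j:=i_-(\gamma_j).\]
By Lemma \ref{lem:acyclic} for the pairs $(M,i_\pm(Y))$, both $\{dx_j\}$
and $\{dy_j\}$ are bases of $H_1(M,i_+(p);\K)$.

\begin{definition}
The {\it Magnus matrix\/}
$r(M,\alpha)=(r_{lj}) \in \mathrm{GL}(n,\K)$ is determined by
\begin{equation}\label{eq:magnus}
dy_j=\sum_{l=1}^n r_{lj}\,dx_l .
\end{equation}
We denote by $\rt(M)$ the class of $\det r(M,\alpha)$ in
\[Q:=\K^\times/(\pm H \cdot A'),\]
where $A'$ is generated by the elements $q^{-1}\varphi(q)$ with
$q \in \K^\times$ and $\varphi \in \Aut(H)$.
\end{definition}

For $Y=X^\circ$ and the constant path, this is the invariant $\rt$ of
\cite[Section 6]{sa15}. Right modules are used there, which changes the
matrix by the automorphism $h \mapsto h^{-1}$ of $H$ and has no effect in
$Q$.

The ring $\Z[H]$ has unique factorization and its units are $\pm H$. Hence
$\K^\times/(\pm H)$ is free abelian on the irreducible elements up to
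units, and $Q \cong \Z^\infty$ is free abelian on their $\Aut(H)$-orbits.

\begin{proposition}\label{prop:hom}
The class $\rt(M)$ is independent of $\alpha$. It defines homomorphisms
$\HH(X^\circ) \to Q$ and $\HH(X) \to Q$, which satisfy
$\rt(c(M))=\rt(M)$.
\end{proposition}
\begin{proof}
{\it Change of path.} Another path replaces each $y_j$ by $gy_jg^{-1}$ for
a single $g \in \pi_1(M)$. By \eqref{eq:d},
\[d(gy_jg^{-1})=T(dy_j), \qquad \text{where } \
T(v):=gv-(\partial v)\,dg.\]
The linear map $T$ is multiplication by $g$ on the hyperplane
$\Ker \partial$, and $\partial T=\partial$. Thus
$\det T=g^{n-1} \in H$, and $\rt(M)$ does not change.

{\it Product.} In $M \cdot M'$, use the concatenated path
$\alpha\alpha'$. The loops $x'_j$ of $M'$ become the loops $y_j$ of $M$,
and the local system of $M \cdot M'$ restricts to that of $M'$ twisted by
$\sigma=i_+^{-1} i_- \in \Aut(H)$. Combining the relations
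\eqref{eq:magnus} for $M$ and $M'$ gives
\[r(M \cdot M',\alpha\alpha')=r(M,\alpha)\cdot\sigma(r(M',\alpha')).\]
As $\sigma$ acts trivially on $Q$, the map $\rt$ is multiplicative.

{\it Homology cobordism.} Let $W$ be a homology cobordism between $M$ and
$M'$. Since $H_\ast(W,i_\pm(Y))=0$, the definition of $\rt$ and its
independence of the path apply verbatim to $(W,i_+,i_-)$. Pushing
\eqref{eq:magnus} forward to $W$ gives $\rt(M)=\rt(W)=\rt(M')$.

{\it Capping.} Pushing \eqref{eq:magnus} forward from $M$ to $c(M)$, where
we use the path along $\{p\} \times [0,1]$, shows that the two Magnus
matrices are equal.
\end{proof}

We can now state the main theorem.

\begin{theorem}[{Sakasai \cite[Theorem 6.1]{sa15}}]\label{thm:main}
Let $k \ge 3$ and $n \ge 2$.
\begin{itemize}
\item[$(1)$] The homomorphism $\rt:\HH(X^\circ) \to Q \cong \Z^\infty$ has
a free abelian image of infinite rank. Hence the abelianization
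$H_1(\HH(X^\circ))$ has infinite rank.
\item[$(2)$] This homomorphism descends to $\HH(X)$ under capping, and
$H_1(\HH(X))$ has infinite rank as well.
\end{itemize}
\end{theorem}

In view of Proposition \ref{prop:hom}, what remains is to produce enough
homology cylinders.

\section{Embedding a handlebody into itself}\label{sec:handlebody}

For an endomorphism $f$ of $F_n$, define the matrix $J(f)=(J_{lj})$ by
\begin{equation}\label{eq:jacobian}
d(f(\gamma_j))=\sum_{l=1}^n J_{lj}\,d\gamma_l \ \in H_1(V,p;\K).
\end{equation}
By \eqref{eq:d}, this is the abelianized Jacobian of Fox \cite{fox}.

\begin{proposition}\label{prop:realize}
If an endomorphism $f$ of $F_n$ induces the identity of $H$, then $J(f)$
is a Magnus matrix of a homology cylinder $M_f$ over $X$.
\end{proposition}
\begin{proof}
We first realize $f$ by an orientation-preserving embedding
$e:V \to \Int V$, treating the ball $B$ as a base point. Let $e$ shrink
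$B$ radially into $\Int B$. If the core of a $1$-handle represents
$t \in F_n$, send it to an arc in $\Int V-\Int e(B)$ which has the
prescribed ends on $e(\partial B)$ and represents $f(t)$. By general
position, we may take these $n$ arcs to be embedded and disjoint. Since
$V$ is oriented and $e|_B$ preserves the orientation, the arcs thicken to
$1$-handles with the prescribed attaching maps. This defines $e$.

Now put
\[M_f:=V-\Int e(V), \qquad i_+:=\mathrm{id}_X, \qquad i_-:=e|_X.\]
Then $i_+$ preserves the boundary orientation and $i_-$ reverses it. The
homology of $V$ lies in degrees $0$ and $1$, where $e$ induces the
identity. Excision and Poincar\'e--Lefschetz duality therefore give
\begin{align*}
H_\ast(M_f,e(X)) &\cong H_\ast(V,e(V))=0,\\
H_\ast(M_f,X) &\cong H^{k+1-\ast}(M_f,e(X))=0.
\end{align*}
So $M_f$ is a homology cylinder over $X$.

Choose a path $\alpha$ in $M_f$ from $p$ to $e(p)$ which is homotopic in
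$V$, with ends fixed, to a path in $B$. Any path can be corrected to such
a one by a loop in $X$, because $\pi_1(X)=\pi_1(V)$. The inclusion
$M_f \subset V$ then sends $x_j$ to $\gamma_j$, so that it respects the
local systems, and it sends $y_j$ to $f(\gamma_j)$. Hence it carries
\eqref{eq:magnus} to \eqref{eq:jacobian}, and $r(M_f,\alpha)=J(f)$.
\end{proof}

For the commutators
$u_j:=\gamma_1\gamma_j\gamma_1^{-1}\gamma_j^{-1}$ with $2 \le j \le n$,
the rule \eqref{eq:d} gives
\begin{equation}\label{eq:commutator}
du_j=(1-\gamma_j)\,d\gamma_1+(\gamma_1-1)\,d\gamma_j .
\end{equation}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Proposition \ref{prop:hom} shows that $\rt$ descends to $\HH(X)$. As $c$
is onto, $\HH(X^\circ)$ and $\HH(X)$ have the same image in $Q$. This
image is free abelian, being a subgroup of $Q$, and it suffices to show
that its rank is infinite.

For $m \ge 1$, let $f_m$ send $\gamma_1$ to $u_2^m\gamma_1$ and fix the
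other generators. Then $d(f_m(\gamma_1))=m\,du_2+d\gamma_1$. By
\eqref{eq:commutator}, the matrix $J(f_m)$ is triangular with determinant
\[\lambda_m=(m+1)-m\gamma_2,\]
and the class of $\lambda_m$ lies in the image by
Proposition \ref{prop:realize}. The polynomial $\lambda_m$ is linear with
coprime non-zero coefficients, so it is irreducible in $\Z[H]$. The sum of
the absolute values of its coefficients is $2m+1$, and this sum is
unchanged by $\pm H$ and by $\Aut(H)$. Therefore
$\lambda_1,\lambda_2,\ldots$ represent distinct members of the basis of
$Q$.
\end{proof}

\section{The image of the determinant}\label{sec:image}

By using more endomorphisms in Proposition \ref{prop:realize}, we can find
all the values of $\rt$.

\begin{theorem}\label{thm:image}
For $k \ge 3$ and $n \ge 2$, the image of $\rt:\HH(Y) \to Q$ is the direct
summand freely generated by the classes of the irreducible elements of
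$\Z[H]$ with augmentation $\pm 1$.
\end{theorem}
\begin{proof}
The stated summand is the subgroup generated by the classes of the
elements of $S:=\varepsilon^{-1}(1)$. The proof of Lemma \ref{lem:acyclic}
inverts only elements of $S$, so the Magnus matrix is defined and
invertible over $S^{-1}\Z[H]$. Its determinant is a unit of this ring,
that is, a ratio of two elements of $S$ up to sign. This gives one
inclusion.

Conversely, let $\lambda \in S$. Since the elements $\gamma_j-1$ generate
the ideal $\Ker \varepsilon$, there are $b,a_2,\ldots,a_n \in \Z[H]$ with
\[\lambda=\mu+\sum_{j=2}^n a_j(1-\gamma_j), \qquad
\mu:=1+b(\gamma_1-1).\]
By \eqref{eq:d}, the map $d$ is additive on $[F_n,F_n]$, and
$d(gu_jg^{-1})=g\,du_j$. So for each $a \in \Z[H]$ we can choose
$u_j^a \in [F_n,F_n]$ with $d(u_j^a)=a\,du_j$.

The endomorphism which sends $\gamma_2$ to $u_2^b\gamma_2$ and fixes the
other generators has Jacobian determinant $\mu$. Next define $f$ by
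\[f(\gamma_1)=u_2^{a_2} \cdots u_n^{a_n}\gamma_1, \qquad
f(\gamma_j)=u_j^b\gamma_j \quad (2 \le j \le n).\]
The linear map $J:d\gamma_j \mapsto d(f(\gamma_j))$ satisfies
$\partial J=\partial$. By \eqref{eq:commutator}, the vectors
$du_2,\ldots,du_n$ form a basis of $\Ker \partial$, and
\[J(du_j)=\mu\,du_j+(1-\gamma_j)\sum_{l=2}^n a_l\,du_l.\]
Thus $J$ acts on $\Ker \partial$ as the scalar $\mu$ plus a map of rank at
most one and of trace $\lambda-\mu$. It follows that
$\det J(f)=\mu^{n-2}\lambda$. By Proposition \ref{prop:realize}, the
classes of $\mu$ and $\mu^{n-2}\lambda$ lie in the common image of
$\HH(X)$ and $\HH(X^\circ)$, and hence so does the class of $\lambda$.
\end{proof}

\end{document}
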